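\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bo}{\partial M}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title[Exact recovery of a metric from an inexact DN map]
{Exact recovery of a metric from an inexact\\ hyperbolic DN map, without a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a manifold which agrees near the boundary with a given simple, s-injective one, and whose hyperbolic Dirichlet-to-Neumann map is close to the given one in the operator norm, is isometric to it. Nothing is assumed about its curvature, conformal class or topology. We also prove this for a simple core surrounded by a convexly foliated shell. Under a volume condition, we prove it with local data for a class of metrics which may have conjugate points and trapped geodesics.
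\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$ with strictly convex boundary, and let $\Delta_g$ be its Laplace--Beltrami operator. Fix $T>0$ and a non-empty open set $\Gamma\subset\bo$. For $f\in H^1_0((0,T)\times\Gamma)$, let $u=u^f$ solve
\begin{equation}\label{wave}
\left\{
\begin{array}{rcll}
(\partial_t^2-\Delta_g)u&=&0&\mbox{in $(0,T)\times M$,}\\
u|_{t=0}=\partial_tu|_{t=0}&=&0&\mbox{in $M$,}\\
u|_{(0,T)\times\bo}&=&f.&
\end{array}
\right.
\end{equation}
With $\nu$ the outer unit normal, the local Dirichlet-to-Neumann (DN) map is
\[
\Lambda_gf=\partial_\nu u|_{(0,T)\times\Gamma},\qquad
\Lambda_g:H^1_0((0,T)\times\Gamma)\to L^2((0,T)\times\Gamma).
\]
All norms of DN maps below are operator norms between these spaces. We ask what an approximate knowledge of $\Lambda_g$ says about $g$.

For large $T$, the exact DN map determines $g$ up to isometry. This is proved by the boundary control method \cite{Belishev,BK,KKL}, which rests on Tataru's theorem \cite{Tataru}. H\"older stability is known for generic simple metrics \cite{SU-IMRN}, see also \cite{BDSF,Montalto}. Those estimates are conditional: the unknown metric must satisfy a priori bounds in $C^k$. Recall that $g$ is simple if it is non-trapping and has no conjugate points, the boundary being strictly convex.

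Bao and Zhang \cite{BaoZhang} discovered that two sound speeds which agree near $\bo$, and have close DN maps, have exactly the same lens data. They deduced that the speeds are equal, provided that they are close in a Sobolev norm and satisfy a condition on the caustics and finitely many orthogonality conditions. Stefanov, Uhlmann and Vasy \cite{SUV-DN} extended the first statement to metrics and to incomplete data. They then recovered a conformal factor with no a priori bounds, under a convex foliation condition, allowing also for a simple core.

For general metrics this approach leads to the lens rigidity problem. That problem is solved for simple surfaces \cite{PU} and under the foliation condition \cite{SUV-Annals}. For simple metrics in dimensions $n\ge3$ it is Michel's conjecture \cite{Michel}, which is open, and such metrics need not admit a convex foliation \cite{Amar}. The local rigidity theorems of \cite{CDS,SU-JAMS,SU-lens} require the two metrics to be close in $C^k$, as does the local volume comparison of \cite{Ivanov}. If the unknown metric ranges over a compact set, such closeness follows from uniqueness for the DN map, and one gets exact recovery. Without a priori bounds this argument is not available. The filling volume method of Burago and Ivanov \cite{BI,BI2}, see also \cite{Ruan}, needs no bounds on the unknown metric, but it requires the reference metric to be close to a flat or a negatively curved symmetric one.

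The purpose of this paper is to prove exact recovery of anisotropic metrics with no a priori bounds. Corollary~\ref{cor_simple} does so for every simple metric whose ray transform on 2-tensors is s-injective. That property holds for an open dense set of simple metrics, which contains the analytic ones \cite{SU-JAMS}. Paternain has recently announced it for all simple metrics \cite{Paternain}. Granting his result, \emph{the DN map of every simple metric is isolated among the DN maps of all manifolds which agree with it in a fixed neighborhood of the boundary.} We keep s-injectivity as a hypothesis, so that no proof here depends on that preprint. Corollary~\ref{cor_core} is an anisotropic version of the global result of \cite{SUV-DN}, and allows caustics of any type in a foliated shell. Theorem~\ref{thm_DN} allows local data and trapping.

We do not prove Michel's conjecture. We avoid it by using two parts of the DN map. High frequencies give the boundary distances exactly, as in \cite{BaoZhang,SUV-DN}. Finitely many fixed waves give the interior travel times approximately, outside a set of small volume. Theorem~\ref{thm_geom} shows that this weak closeness is enough for boundary rigidity. The threshold $\delta$ comes from a compactness argument and is not explicit. We do not consider lower order terms in \eqref{wave}.

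\section{Preliminaries}

Let $M_0\subset M^{\rm int}$ be a compact domain with smooth boundary such that $\Omega=M\setminus M_0$ is connected. The metric is known in $\Omega$. A \emph{replacement} is a smooth compact connected Riemannian manifold $(\tilde M,\tilde g)$ obtained by removing the interior of $M_0$ and gluing in any compact manifold $\tilde M_0$ with the same boundary, with $\tilde g=g$ on $\Omega$. We write $d$, $\tilde d$ and $d_\Omega$ for the distances in $M$, $\tilde M$ and $\Omega$, and set
\[
D=\sup_{x\in\Omega}d_\Omega(x,\Gamma).
\]
By convexity, shortest curves in $M$ and $\tilde M$ are geodesics. They meet $\bo$ at most at their ends, and do so transversally.

Let $\partial_-SM$ be the set of unit vectors on $\bo$ pointing strictly inward. We identify them with the maximal geodesics they generate. The lens data assign to each of them its length and its exit vector. If $g$ is non-trapping, $T_0(M)$ is the supremum of the lengths. We denote by $X$ the geodesic vector field, and by $dv$ the rotation invariant probability measure on $S_xM$. Vectors and covectors are identified by the metric.

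The ray transform of a symmetric 2-tensor field is $If(\gamma)=\int f(\dot\gamma,\dot\gamma)\,dt$. It vanishes on the symmetric differentials $d^sW$ of vector fields with $W|_{\bo}=0$. A simple metric is \emph{s-injective} if these are the only smooth fields in the kernel. In that case every $f\in L^2$ with $If=0$ equals $d^sW$ for some $W\in H^1_0(M)$, because the solenoidal part of such an $f$ is smooth up to the boundary \cite{SU-Duke}.

We use Tataru's theorem in the following form \cite{Tataru,KKL}. Let $z$ be an $H^1$ solution of the wave equation on $(t_1,t_2)\times Y$, where $Y$ is a connected Riemannian manifold. Suppose that $z$ vanishes on $(t_1,t_2)\times U$ with $U\subset Y$ open, or has zero Cauchy data there with $U\subset\partial Y$ open. Then
\begin{equation}\label{UC}
z(t,x)=0\quad\text{for }\ t_1+d_Y(x,U)<t<t_2-d_Y(x,U).
\end{equation}

\section{Main results}

We begin with the class of reference metrics. A function $\alpha$ on $\partial_-SM$ is extended to $SM$ as a constant along each geodesic, and by zero on geodesics which do not come from $\bo$.

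\begin{definition}\label{def}
We say that $(M,g)$ is balanced on $M_0$ with respect to $\Gamma$ if there are an open set $\G\subset\partial_-SM$ and a function $0\le\alpha\in C_0^\infty(\G)$ with the following properties. Here $\Gamma_x$ is the set of initial points of the geodesics in $\G$ which pass through $x$.
\begin{itemize}
\item[(i)] Each geodesic in $\G$ has both ends in $\Gamma$, is the only shortest curve between them, and meets $\partial M_0$ at most twice.
\item[(ii)] $\int_{S_xM}v\otimes v\,\alpha\,dv=\frac1n\Id$ for all $x$ in a neighborhood of $M_0$.
\item[(iii)] If $f\in L^2$ is supported in $M_0$ and $If=0$ a.e.\ on $\{\alpha>0\}$, then $f=d^sW$ with $W\in H^1_0(M)$.
\item[(iv)] For any $x\ne x'$ in $M_0$ there are $b\in\Gamma_x$ and $b'\in\Gamma_{x'}$ with $d(b,x)+d(x',b')<d(b,b')$.
\end{itemize}
\end{definition}

Condition (iv) says that gluing two points together would shorten a measured travel time. We show in Section~\ref{sec_cor} that simple s-injective metrics are balanced, and we give trapping examples with $\Gamma\ne\bo$.

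\begin{theorem}\label{thm_DN}
Let $(M,g)$ be orientable and balanced on $M_0$ with respect to $\Gamma$, and let $T>2\diam M+2D$. Then there is $\delta>0$ with the following property. If $(\tilde M,\tilde g)$ is an orientable replacement with $\Vol(\tilde M)\le\Vol(M)$ and
\begin{equation}\label{close}
\|\Lambda_g-\Lambda_{\tilde g}\|\le\delta,
\end{equation}
then there is an isometry $\tilde M\to M$ equal to the identity on $\Omega$.

If in addition $\Gamma=\bo$, $g$ is non-trapping and $T>T_0(M)$, the assumptions on volume and orientability can be dropped.
\end{theorem}

The geometric part of the proof is the following rigidity theorem. It is local only with respect to closeness in measure.

\begin{theorem}\label{thm_geom}
Let $(M,g)$ be orientable and balanced on $M_0$ with respect to $\Gamma$. Then there is $\eps>0$ with the following property. Let $(\tilde M,\tilde g)$ be an orientable replacement with $\Vol(\tilde M)\le\Vol(M)$ and $\tilde d=d$ on $\Gamma\times\Gamma$. Suppose that for each $y\in\tilde M_0$ outside a set of volume at most $\eps$, there is $x\in M_0$ with
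\begin{equation}\label{near}
\tilde d(y,b)\le d(x,b)+\eps
\end{equation}
for all $b\in\Gamma$. Then there is an isometry $\tilde M\to M$ equal to the identity on $\Omega$.
\end{theorem}

Theorem~\ref{thm_DN} follows at once from Theorem~\ref{thm_geom} and the next two propositions, which do not use Definition~\ref{def}. The first one is essentially due to \cite{BaoZhang,SUV-DN}. We recall the argument to show that its constant is independent of the replacement.

\begin{proposition}\label{pr_high}
There is $\delta>0$ such that the following holds for every replacement satisfying \eqref{close}.

(a) If $T>\diam M$, then $\tilde d=d$ on $\Gamma\times\Gamma$.

(b) If $\Gamma=\bo$, $g$ is non-trapping and $T>T_0(M)$, then $M$ and $\tilde M$ have the same lens data and the same volume, and both are orientable.
\end{proposition}

\begin{proof}
By strict convexity, there is $\kappa_0>0$ such that a unit speed geodesic from $\bo$ which reaches $\partial M_0$ starts with normal component at least $\kappa_0$. This number depends only on $(\Omega,g)$. We take $\delta=\kappa_0$.

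Let $N$ be one of the two manifolds. Let $\gamma$ be a geodesic in $N$ of length $l<T$ from $b\in\Gamma$ to $b'\in\Gamma$, whose normal components at the ends have sizes $\kappa,\kappa'\ge\kappa_0$. Fix $0<t_0<T-l$ and small neighborhoods $U$ of $(t_0,b)$ and $U'$ of $(t_0+l,b')$ in $(0,T)\times\Gamma$. Let $f_h$ be the coherent state which launches a wave along $\gamma$ at time $t_0$, cut off to $U$ and normalized in $H^1$. Then $\|\partial_tf_h\|^2\ge\frac12-o(1)$ as $h\to0$.

Until shortly after the time $t_0+l$, the solution is the sum of an incident wave $u_0$ and its reflection at $b'$, modulo $O(h^\infty)$, see \cite{SUV-DN}. The semiclassical wave front set of $u_0$ is a single bicharacteristic. Hence, modulo $o(1)$ in $L^2$, we have $\partial_\nu u_0=\kappa\,\partial_tf_h$ on $U$, while $\partial_\nu u_0=-\kappa'\partial_tu_0$ and $\Lambda_Nf_h=2\partial_\nu u_0$ on $U'$. The energy of $u_0$ enters $N$ through $U$ and leaves through $U'$, so $\kappa\|\partial_tf_h\|^2=\kappa'\|\partial_tu_0\|^2_{L^2(U')}+o(1)$. Therefore
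\begin{equation}\label{beam}
\liminf_{h\to0}\|\Lambda_Nf_h\|^2_{L^2(U')}\ge2\kappa\kappa'>\delta^2.
\end{equation}

(a) Suppose that $\tilde d(b,b')\ne d(b,b')$. Let $N$ be the manifold with the smaller distance, and let $\gamma$ realize it. Then $\gamma$ does not lie in $\Omega$, so \eqref{beam} applies. If $U$ and $U'$ are small, the other DN map sends $f_h$ to a function vanishing on $U'$, by finite speed of propagation. This contradicts \eqref{close}.

(b) Suppose that the lens data differ at some vector. Both of its geodesics then reach $\partial M_0$. Apply \eqref{beam} to the shorter one, or to either if the lengths agree. Over a small $U'$, the functions $\Lambda_gf_h$ and $\Lambda_{\tilde g}f_h$ have disjoint semiclassical wave front sets. They are thus asymptotically orthogonal there, which again contradicts \eqref{close}.

It follows that the unit vectors of $\tilde M$ which lie on geodesics coming from $\bo$, together with $S\bo$, form a compact set. This set is also open by strict convexity, so it is all of $S\tilde M$. Thus $\tilde M$ is non-trapping, and the volumes agree by Santal\'o's formula. Finally, non-trapping manifolds with strictly convex boundary are contractible \cite{PSU}.
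\end{proof}

The second proposition uses intersections of domains of influence as in \cite{BK,KKL}. It detects volume by approximating a constant function, as in \cite{Oksanen}. The point is that all controls are chosen on $M$, so no unique continuation estimate inside $\tilde M_0$ is needed.

\begin{proposition}\label{pr_low}
Let $T>2\diam M+2D$ and $\eps>0$. There is $\delta>0$ such that the following holds for every replacement satisfying \eqref{close} and $\Vol(\tilde M)\le\Vol(M)$. For each $y\in\tilde M_0$ outside a set of volume at most $\eps$, there is $x\in M_0$ such that \eqref{near} holds for all $b\in\Omega$.
\end{proposition}

\begin{proof}
Take any sequence of replacements with $\Vol(\tilde M)\le\Vol(M)$ and $\Lambda_{\tilde g}\to\Lambda_g$. It is enough to prove the conclusion for all but finitely many of its terms. We omit the index. Let $S(t)=(-\Delta_g)^{-1/2}\sin(t\sqrt{-\Delta_g})$, with Dirichlet conditions, and define $\tilde S(t)$ likewise. We first show that
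\begin{equation}\label{conv}
(\tilde S(t)z,z')\to(S(t)z,z')\quad\text{for }z,z'\in C_0^\infty(\Omega^{\rm int}),\ |t|\le T-2D,
\end{equation}
uniformly in $t$. All functions in this proof are real.

Let $f\in C_0^\infty((0,T)\times\Gamma)$. The energy of $\tilde u^f$ at time $t$ is $\int_0^t\int_\Gamma\partial_tf\,\Lambda_{\tilde g}f$, which is bounded along the sequence. So $\tilde u^f-u^f$ is bounded in $H^1((0,T)\times\Omega)$. Any weak limit, extended by zero to $t<0$, solves the wave equation in $\Omega$ and has zero Cauchy data on $\Gamma$. By \eqref{UC}, it vanishes for $t<T-D$.

Next, let $Z=\tilde S(t)z-S(t)z$ for $t>0$ and $Z=0$ for $t<0$. This is a solution in $\Omega$ with zero Dirichlet data on $\bo$, and it is bounded in $H^1((0,T)\times\Omega)$. Green's formula gives
\[
(\tilde u^f(t)-u^f(t),z)=-\int\!\!\int_\Gamma f(s,b)\,\partial_\nu Z(t-s,b)\,db\,ds.
\]
Pass to a weak limit of $Z$; the Neumann traces then converge as distributions. Letting $f$ concentrate at $s=0$, we see that the limit has zero Neumann data on $\Gamma$ for $t<T-D$. By \eqref{UC}, it vanishes for $t<T-2D$. The functions in \eqref{conv} are odd and uniformly Lipschitz in $t$, so \eqref{conv} follows.

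Fix $0<r\le\eps/5$ with $2(\diam M+2r)<T-2D$. Choose $\chi\in C_0^\infty(M^{\rm int})$ equal to $1$ near $M_0$ and supported within distance $r$ of it. We also view $\chi$ as a function on $\tilde M$, equal to $1$ on $\tilde M_0$. On both manifolds,
\[
(S(t)z,S(s)z')=\frac12\int_{t-s}^{t+s}(S(\tau)z,z')\,d\tau,\qquad
\partial_t^2(S(t)z,\chi)=(S(t)z,\Delta_g\chi),
\]
and $\Delta_g\chi\in C_0^\infty(\Omega^{\rm int})$. To a finite sum $q=\sum S(t_l)z_l$ with $0<t_l<\diam M+2r$ associate $\tilde q=\sum\tilde S(t_l)z_l$. By \eqref{conv},
\begin{equation}\label{gram}
\|\tilde q\|_{L^2(\tilde M)}\to\|q\|_{L^2(M)},\qquad(\tilde q,\chi)\to(q,\chi).
\end{equation}

Partition $\supp\chi$ into measurable sets $E_1,\dots,E_K$, with $E_i$ contained in the open ball of radius $2r$ about some $x_i\in M_0$. Choose $b_1,\dots,b_J\in\Omega^{\rm int}$ which are $r$-dense in $(\Omega,d_\Omega)$, and balls $U_j\subset\Omega^{\rm int}$ about them of radius at most $r$. Put $\tau_{ij}=d(x_i,b_j)+2r$. The functions $S(t)z$ with $z\in C_0^\infty(U_j)$ and $0<t<\tau_{ij}$ span a dense subspace of $L^2(\{d(\cdot,U_j)<\tau_{ij}\})$. Indeed, if $q$ is orthogonal to them, then $S(t)q=0$ on $(-\tau_{ij},\tau_{ij})\times U_j$, and \eqref{UC} applies. Given $\eta>0$, choose $q_{ij}$ in this span with $\|q_{ij}-\chi\one_{E_i}\|<\eta$.

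By finite speed of propagation, $\tilde q_{ij}$ vanishes where $\tilde d(\cdot,b_j)>\tau_{ij}+r$. Let
\[
F_i=\{y\in\tilde M:\ \tilde d(y,b_j)\le\tau_{ij}+r\text{ for all }j\}.
\]
Each $y\in F_i$ satisfies \eqref{near} with $x=x_i$, for all $b\in\Omega$. By \eqref{gram}, eventually $\|\tilde q_{i1}-\tilde q_{ij}\|<2\eta$ for all $i,j$. Hence $\|\tilde q_{i1}\|_{L^2(\tilde M\setminus F_i)}\le2\eta\sqrt J$.

Put $q=\sum_iq_{i1}$. The volume assumption gives $\|\chi\|_{L^2(\tilde M)}\le\|\chi\|_{L^2(M)}$. Expanding the square and using \eqref{gram}, we get $\limsup\|\tilde q-\chi\|\le\|q-\chi\|<K\eta$. Since $\chi=1$ on $\tilde M_0$, eventually
\[
\Vol\Big(\tilde M_0\setminus\bigcup_iF_i\Big)^{1/2}\le K\eta\,(1+2\sqrt J).
\]
The numbers $K$ and $J$ do not depend on $\eta$, so it remains to take $\eta$ small.
\end{proof}

We turn to Theorem~\ref{thm_geom}. The projection in Step~2 and the estimate of its Jacobian in Step~3 are adapted from Burago and Ivanov \cite{BI}. The removal of thin parts in Step~4 is a standard device, see \cite{Gromov}. The Jacobian estimate has a quadratic error, which is absorbed in \cite{BI} because the metric is almost flat. Here it cannot be absorbed. We read the resulting inequality as an energy estimate instead, and use it to linearize the problem in $L^1$.

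\begin{proof}[Proof of Theorem~\ref{thm_geom}]
Take any sequence of replacements satisfying the hypotheses with $\eps\to0$. It is enough to prove the conclusion for all but finitely many of them. We omit the index and write $N=\tilde M_0$. Constants $C$ are uniform along the sequence, and $o(1)$ denotes a quantity tending to zero along it.

\smallskip
\emph{Step 1: coordinates.}
Let $(x,v)$, with $x\in M^{\rm int}$, lie on a geodesic of $\G$ starting at $b$. That geodesic minimizes beyond $x$. Therefore $(x,v)\mapsto(x,b)$ is a diffeomorphism onto the open set $\{(x,b):b\in\Gamma_x\}$. The function $d(x,b)$ is smooth there, and $v=v(x,b)=\nabla_xd(x,b)$. In these coordinates $X=v\cdot\nabla_x$, and
\[
d\mu:=\alpha\,dv\,dx=\rho(x,b)\,db\,dx,
\]
where $\rho\ge0$ is smooth on $M^{\rm int}\times\bo$ and supported in that open set. The measure $\mu$ is flow invariant. Together with (ii), this gives
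\begin{equation}\label{rho}
\Div_x(\rho v)=0,\qquad n\int v\otimes v\,\rho\,db=\Id,\qquad\int\rho\,db=1
\end{equation}
on a compact neighborhood $M'\subset M^{\rm int}$ of $M_0$. Since $\rho$ is smooth and non-negative, we also have $|\nabla_x\rho|^2\le C\rho$ on $M'\times\bo$.

\smallskip
\emph{Step 2: a map from most of $N$ to $M$.}
Let $\X\subset C(\bo)$ be the compact set of functions $0\le\phi\le\diam M$ which are $1$-Lipschitz for $d_\Omega$ and satisfy $\phi(b)+\phi(b')\ge d(b,b')$ on $\Gamma\times\Gamma$. Then
\[
y\mapsto\phi_y=\min\big(\tilde d(y,\cdot),\diam M\big)
\]
is a $1$-Lipschitz map from $N$ to $\X$. Let $\X_0$ consist of those $\phi\in\X$ which equal $d(x,\cdot)$ on $\Gamma_x$ for some $x\in M_0$. By the openness in Step~1, the set of such pairs $(\phi,x)$ is closed. By (iv), $x=x(\phi)$ is unique. Thus $\X_0$ is compact and $x(\phi)$ is continuous. Let $\theta(y)$ be the distance from $\phi_y$ to $\X_0$ in $C(\bo)$.

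If $\phi\in\X$ and $\phi\le d(x,\cdot)$ on $\Gamma$ for some $x\in M_0$, then $\phi\in\X_0$. Indeed, let $b\in\Gamma_x$, and let $b'$ be the other end of its geodesic. Then $\phi(b)\ge d(b,b')-d(x,b')=d(x,b)$. By compactness and \eqref{near}, we may enlarge $\eps$, keeping $\eps\to0$, so that
\begin{equation}\label{far}
\Vol\{\theta>\eps\}\le\eps.
\end{equation}

Next, if $y\in\partial N=\partial M_0$, then $\phi_y\in\X_0$ and $x(\phi_y)=y$. To see this, let $\gamma\in\G$ run from $b$ to $b'$ with $\gamma(t)=y$, and let $\tilde\gamma$ be a shortest curve in $\tilde M$ with the same ends. It has the same length. Since $\gamma$ is the only shortest curve, $d|_{\Gamma\times\Gamma}$ is differentiable at $(b,b')$. The first variation formula then shows that $\gamma$ and $\tilde\gamma$ have the same velocities at both ends. So they agree up to the first point of $\gamma$ on $\partial M_0$, and from the last such point on. By (i), $y$ is one of these two points, and $\tilde d(y,b)=t=d(y,b)$.

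Consider the equation
\begin{equation}\label{proj}
\int\big(\phi(b)-d(x,b)\big)\,v(x,b)\,\rho(x,b)\,db=0.
\end{equation}
For $\phi\in\X_0$ it is solved by $x=x(\phi)$, and the $x$-derivative of the left side there is $-\Id/n$. By the implicit function theorem and compactness, there is $\eps_1>0$ such that $x(\phi)$ extends to a $C^1$ solution $P(\phi)\in M'$, with bounded derivative, on the $\eps_1$-neighborhood of $\X_0$ in $C(\bo)$. On $\{\theta<\eps_1\}$ define
\[
p(y)=P(\phi_y),\qquad u(y,b)=\phi_y(b)-d(p(y),b),\qquad\|u\|_y^2=\int u^2\rho\,db.
\]
Here and below, $\rho$ and $v$ are evaluated at $x=p(y)$. The map $p$ is locally Lipschitz with a uniform constant. On $\partial N$ it is the identity, and $u\rho=0$. By compactness again,
\begin{equation}\label{sup}
\sup\{|u(y,b)|:\ \theta(y)\le s,\ \rho(p(y),b)>0\}\to0\quad\text{as }s\to0,
\end{equation}
uniformly along the sequence.

\smallskip
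\emph{Step 3: the Jacobian.}
For a.e.\ $y$, the map $p$ is differentiable and $\omega=\nabla_y\phi_y(b)$ exists for a.e.\ $b$, with $|\omega|\le1$. Differentiating \eqref{proj} and using \eqref{rho}, we get $(\Id-B)\,dp=A$, where
\[
AY=n\int\langle\omega,Y\rangle\,v\,\rho\,db,\qquad B=n\int u\,\nabla_x(\rho v)\,db.
\]
By Step~1, $|B|\le C\|u\|_y$ and $\tr B=0$. Hence $\det(\Id-B)=1+O(\|u\|_y^2)$.

Choose, measurably in $y$, a linear isometry $R:T_yN\to T_xM$ such that $R^*A$ is symmetric and non-negative. Set
\[
e=1-\langle R\omega,v\rangle\ge\tfrac12|R\omega-v|^2,\qquad E(y)=\int e\,\rho\,db.
\]
Then $\frac1n\tr(R^*A)=1-E$. The inequality of arithmetic and geometric means gives $|\det A|\le(1-E)^n\le1-E$. Also $AR^*-\Id=n\int v\otimes(R\omega-v)\rho\,db$. Write $dp=(\Id+Q)R$. Where $\theta$ is small, we obtain
\begin{equation}\label{jac}
|\det dp|\le1-E+C\|u\|_y^2,\qquad|Q|^2\le C\big(E+\|u\|_y^2\big).
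\end{equation}

\smallskip
\emph{Step 4: comparison of volumes.}
Choose a smooth function $\vartheta$ on $N$ with $|\vartheta-\theta|\le\eps$ and $|\nabla\vartheta|\le2$. For a regular value $s\in(2\eps,2\eps+\eps^{1/(2n)})$ put
\[
N_s=\{\vartheta\le s\},\qquad\Sigma_s=\{\vartheta=s\},\qquad V(s)=\Vol(N\setminus N_s).
\]
Then $\partial N_s$ is the disjoint union of $\partial N$ and $\Sigma_s$, and $V(s)\le\eps$ by \eqref{far}.

Glue $M_0$ to $N_s$ along $\partial N$ and extend $p$ by the identity. This gives a Lipschitz map into $M'$ from a compact manifold with boundary $\Sigma_s$. Let $O_s$ be the set of points of $M\setminus p(\Sigma_s)$ over which its degree mod~$2$ is $1$. This is an open set contained in $M'$, and its boundary lies in $p(\Sigma_s)$. The isoperimetric inequality in $M$ gives
\[
\Vol(O_s)\le C\Area(\Sigma_s)^{n/(n-1)}.
\]
We can choose $s$ so that $\Vol(O_s)\le V(s)/4$. Otherwise $\Sigma_s\ne\emptyset$, and so $V(s)>0$, for all regular $s$ in the interval. The coarea formula would give $-2V'\ge\Area(\Sigma_s)\ge V^{1-1/n}/C$ a.e. Integration would then yield $\eps^{1/n}\ge\eps^{1/(2n)}/C$, which is false for small $\eps$.

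Fix such an $s$. By \eqref{sup}, $u=o(1)$ uniformly for $y\in N_s$ and $\rho>0$. Define
\[
\sigma^2=\int_{N_s}\|u\|_y^2\,dy=o(1).
\]
Let $m(x)$ be the number of preimages of $x$ in $N_s$. It is odd for a.e.\ $x\in M_0\setminus O_s$. Hence $|m-\one_{M_0}|\le m-\one_{M_0}+2\one_{O_s}$ a.e. The area formula, \eqref{jac} and $\Vol(N)\le\Vol(M_0)$ give
\[
\int m\,dx\le\Vol(M_0)-V(s)-\int_{N_s}E\,dy+C\sigma^2.
\]
Combining these inequalities, we arrive at the basic estimate
\begin{equation}\label{energy}
V(s)+\int_{N_s}\big(E+|Q|^2\big)\,dy+\int_M|m-\one_{M_0}|\,dx\le C\sigma^2.
\end{equation}

Let $G$ be the set of points $y\in N_s$ as in Step~3 at which $|Q|\le\frac12$, $p(y)\in M_0$ and $m(p(y))=1$. Then $p$ is injective on $G$, and
\begin{equation}\label{bad}
\Vol(N\setminus G)\le C\sigma^2.
\end{equation}
Indeed, \eqref{energy} bounds the volumes of $N\setminus N_s$ and of $\{|Q|>\frac12\}\cap N_s$. On the rest of $N\setminus G$ the Jacobian is at least $2^{-n}$, and on the image of that set $m\le2|m-\one_{M_0}|$. So the area formula and \eqref{energy} bound its volume too.

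\smallskip
\emph{Step 5: linearization.}
Orient $M$ and $\tilde M$. Let $\iota(y)=\pm1$ according to whether $R$ preserves or reverses orientation. For $x=p(y)$ with $y\in G$, and $v=v(x,b)$ with $\rho>0$, set
\[
w(x,v)=\iota\,u(y,b),\qquad f(x)=-\iota\,\frac{Q+Q^*}{2\det(\Id+Q)}.
\]
Extend $w$ and $f$ by zero. Both are supported over $M_0$. By \eqref{bad}, the set $N_s\setminus G$ contributes only $o(1)\sigma^2$ to $\sigma^2$. Using also \eqref{energy} and \eqref{proj}, we get
\begin{equation}\label{wf}
\begin{gathered}
\sigma/C\le\|w\|_{L^2(\mu)}\le C\sigma,\qquad\|w\|_{L^\infty}=o(1),\\
\|f\|_{L^2}\le C\sigma,\qquad\int_{S_xM}w\,v\,\alpha\,dv=0.
\end{gathered}
\end{equation}
Let $I_-f(x,v)$ be the integral of $f(\dot\gamma,\dot\gamma)$ over the part of the geodesic through $(x,v)$ which precedes $x$. We claim that
\begin{equation}\label{L1}
\|w-I_-f\|_{L^1(\mu)}\le C\sigma^2.
\end{equation}

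Let $h\in C^\infty(SM)$ with $|h|\le1$. On the geodesics of $\G$, let $-a(x,v)$ be the integral of $h$ from $(x,v)$ to the exit point. Then $a$ is smooth, $Xa=h$ and $|a|\le C$. For fixed $b$, the $(n-1)$-form $\beta=a\rho\,i_v(dx)$ is smooth on $M^{\rm int}$, and $d\beta=h\rho\,dx$ on $M'$ by \eqref{rho}. Let $\zeta$ be a fixed Lipschitz function of $\theta$, equal to $1$ for $\theta\le\eps_1/3$ and to $0$ for $\theta\ge\eps_1/2$. Since $u\rho=0$ on $\partial N$, Stokes' theorem for Lipschitz maps gives
\begin{equation}\label{stokes}
\int_N\big(d(\zeta u)\wedge p^*\beta+\zeta u\,p^*d\beta\big)=0.
\end{equation}
The integrand is uniformly bounded, so $N\setminus G$ contributes $O(\sigma^2)$ by \eqref{bad}. Near $G$ we have $\zeta=1$. On $G$, where $\rho>0$, we have $p^*dx=\iota\det(\Id+Q)\,dy$ and
\begin{align*}
du\wedge p^*i_v(dx)
&=\iota\big(\langle R\omega,\adj(\Id+Q)v\rangle-\det(\Id+Q)\big)\,dy\\
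&=\iota\big(-\langle Qv,v\rangle+O(e+|Q|^2)\big)\,dy.
\end{align*}
The second line uses $\adj(\Id+Q)=(1+\tr Q)\Id-Q+O(|Q|^2)$, together with $\langle R\omega,v\rangle=1-e$ and $|R\omega-v|^2\le2e$. Integrate \eqref{stokes} in $b$, change variables by $p|_G$, and use \eqref{energy}. This gives
\[
\Big|\int\big(wh+f(v,v)\,a\big)\,d\mu\Big|\le C\sigma^2.
\]
By Santal\'o's formula, $\int f(v,v)\,a\,d\mu=-\int h\,I_-f\,d\mu$. This proves \eqref{L1}.

\smallskip
\emph{Step 6: eventually $\sigma=0$.}
The operator $I_-:L^2(M_0)\to L^2(\mu)$ is compact. Indeed, if $\gamma$ is the geodesic from $(x,v)$ and $\tau$ is its exit time, then
\[
\|I_-f\|^2_{L^2(\mu)}=2\int\!\!\int_0^{\tau}(\tau-t)\,f(v,v)\,f(\dot\gamma(t),\dot\gamma(t))\,dt\,d\mu.
\]
For $v\in\supp\alpha$ and $x,\gamma(t)\in M_0$, condition (i) shows that $(t,v)\mapsto\gamma(t)$ is injective, with Jacobian at least $t^{n-1}/C$. So $I_-^*I_-$ has an integral kernel bounded by $Cd(x,x')^{1-n}$, and is compact.

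Suppose that $\sigma>0$ along a subsequence. Passing to a further subsequence, we may assume that $f/\sigma$ converges weakly in $L^2(M_0)$ to some $f_0$. Then $I_-f/\sigma\to I_-f_0$ in $L^2(\mu)$. By \eqref{L1}, $w/\sigma\to I_-f_0$ in $L^1(\mu)$.

In particular $I_-f_0$ vanishes over $\Omega$, so $If_0=0$ a.e.\ on $\{\alpha>0\}$. By (iii), $f_0=d^sW$ with $W\in H^1_0(M)$, and thus $I_-f_0=\langle W,v\rangle$. The last identity in \eqref{wf} passes to the limit, and by (ii) it says that $W=0$ on $M_0$. Hence $I_-f_0=0$, that is, $\|I_-f\|_{L^2(\mu)}=o(1)\sigma$. Now \eqref{wf} and \eqref{L1} give
\[
\|w\|^2_{L^2(\mu)}\le\|w\|_{L^\infty}\|w-I_-f\|_{L^1(\mu)}+\|w\|_{L^2(\mu)}\|I_-f\|_{L^2(\mu)}=o(1)\,\sigma^2.
\]
This contradicts the lower bound in \eqref{wf}.

\smallskip
\emph{Step 7: the isometry.}
Let $\sigma=0$. By \eqref{energy}, $N_s=N$, the differential $dp$ is a linear isometry a.e., and $m=\one_{M_0}$ a.e. Extend $p$ by the identity on $\Omega$. We get a Lipschitz map $p:\tilde M\to M$ under which a.e.\ point has exactly one preimage. Its degree is constant on $M^{\rm int}$, so $\det dp$ has the same sign a.e.

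If $h$ is harmonic on an open subset of $M^{\rm int}$, it follows that $*d(h\circ p)=\pm p^*(*dh)$ is weakly closed. So $h\circ p$ is harmonic, and therefore smooth. Using harmonic coordinates, we see that $p$ is smooth. It is thus a local isometry of degree $\pm1$, which is an isometry.
\end{proof}

\section{Recovery of simple and non-simple metrics}\label{sec_cor}

Let $(M,g)$ be simple and s-injective, and suppose that no geodesic meets $\partial M_0$ more than twice. Then $(M,g)$ is balanced on $M_0$ with respect to $\bo$. To see this, take $\G=\partial_-SM$, and let $\alpha=1$ on all geodesics which meet a small neighborhood of $M_0$. Conditions (i)--(iii) are immediate. For (iv), take the two ends of the geodesic through $x$ and $x'$.

\begin{corollary}\label{cor_simple}
Let $(M,g)$ be simple and s-injective. Let $U$ be a neighborhood of $\bo$, let $\Gamma=\bo$, and let $T>2\diam M$. Then there is $\delta>0$ with the following property. Let $(\tilde M,\tilde g)$ be any smooth compact connected Riemannian manifold with boundary $\bo$ which coincides with $(M,g)$ on $U$. If $\|\Lambda_g-\Lambda_{\tilde g}\|\le\delta$, then there is an isometry $\tilde M\to M$ fixing $\bo$ pointwise.
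\end{corollary}

\begin{proof}
Take $M_0=\{x:d(x,\bo)\ge r\}$ with $r$ small. Then $\bar\Omega\subset U$ and $D=r$. The level sets of $d(\cdot,\bo)$ in $\bar\Omega$ are strictly convex, so geodesics meet $\partial M_0$ at most twice. Since $T_0(M)=\diam M$, the last part of Theorem~\ref{thm_DN} applies.
\end{proof}

We now allow caustics. We say that a domain $M_1\subset M^{\rm int}$ is surrounded by a \emph{convex shell} if there is a smooth function $\varrho:M\setminus M_1^{\rm int}\to[0,1]$ without critical points such that $\varrho^{-1}(0)=\bo$, $\varrho^{-1}(1)=\partial M_1$, and each domain $M_1\cup\{\varrho\ge t\}$ has strictly convex boundary. A geodesic which leaves one of these domains goes to $\bo$ without returning. If $M_1$ is simple, then $M$ is non-trapping.

We need the semiglobal lens rigidity theorem of \cite{SUV-Annals} in the following form. Let $n\ge3$, and let $\tilde g$ be a metric on $M$ which equals $g$ near $\bo$ and has the same lens data. Then any convex shell of $(M,g)$ embeds isometrically in $(M,\tilde g)$ by a map fixing $\bo$ pointwise.

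\begin{corollary}\label{cor_core}
Let $n\ge3$, and let $(M,g)$ consist of a simple s-injective domain $M_1$ surrounded by a convex shell. Let $U$ be a neighborhood of $\bo$, let $\Gamma=\bo$, and let $T>4T_0(M)$. Then there is $\delta>0$ such that every smooth metric $\tilde g$ on $M$ with $\tilde g=g$ on $U$ and $\|\Lambda_g-\Lambda_{\tilde g}\|\le\delta$ is isometric to $g$ by a map fixing $\bo$ pointwise.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr_high}(b), applied with a collar contained in $U$, the lens data and the volumes agree for small $\delta$. Extend the shell slightly into $M_1$, and let $M_0\subset M_1^{\rm int}$ be the domain it then surrounds. By the theorem just quoted, $\tilde M=(M,\tilde g)$ is a replacement for this $M_0$. Let $\tilde M_1\subset\tilde M$ be the domain bounded by $\partial M_1$.

Geodesics leaving $M_1$ or $\tilde M_1$ stay in the common shell until they reach $\bo$. Hence $M_1$ and $\tilde M_1$ have the same lens data, and so the same boundary distances. For the same reason, their distance functions are the restrictions of $d$ and $\tilde d$. Their volumes agree as well.

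One half of any geodesic through a point of $\Omega$ stays in $\Omega$. So $D\le T_0(M)$, and also $\diam M\le T_0(M)$. Thus Proposition~\ref{pr_low} applies. Since $\partial M_1\subset\Omega$, it provides the remaining hypothesis of Theorem~\ref{thm_geom} for the manifold $M_1$, which is balanced on $M_0$ with respect to $\partial M_1$. The resulting isometry $\tilde M_1\to M_1$ extends by the identity to the shell.
\end{proof}

We finish with an example of Theorem~\ref{thm_DN} with incomplete data. Let $n\ge3$, let $M_0\subset\R^n$ be the unit ball, and let $M$ be the concentric ball of large radius $L$. Fix $n^{-1/2}<c<c'<1$, and let $\Gamma$ be the band $\{x\in\bo:|x_n|<c'L\}$. Let $\G$ consist of the chords at distance less than $2$ from the origin whose directions satisfy $|v_n|<c$. Then (i) holds for large $L$.

On the chords passing near $M_0$, let $\alpha$ be an even function of $v_n$ with $\int\alpha\,dv=1$ and $\int v_n^2\alpha\,dv=1/n$. This is possible since $c^2>1/n$, and it gives (ii). If $f$ is as in (iii), then $\hat f(\xi)(v,v)=0$ on an open set of pairs $\xi\perp v$. By analyticity this holds for all such pairs, so $If=0$ on all lines. Thus $f=d^sW$ with $W\in H^1_0(M)$. In $\Omega$, $W$ is a Killing field vanishing on $\bo$, so $W$ is supported in $M_0$. For (iv), choose $v$ with $|v_n|<c$ and $\langle x'-x,v\rangle>0$. Let $b$ and $b'$ be the points of $\bo$ on the rays $x-tv$ and $x'+tv$, $t>0$. Then
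\[
d(b,b')\ge\langle b'-b,v\rangle>d(b,x)+d(x',b').
\]

All four conditions survive if the metric is increased arbitrarily on a compact subset of $M^{\rm int}$ disjoint from the closure of the union of these chords. In this way one can create conjugate points and an open set of trapped geodesics.

\end{document}
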